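\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Fix}{Fix}

\newcommand{\V}{\mathrm{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title[Three local actions of exponential type]{A short proof that three local actions of degree $6$ are of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hujdurovi\'c, Poto\v{c}nik and Verret proved that $A_4(6)$, $S_4(6d)$ and $S_4(6c)$ occur as local actions in arc-transitive graphs whose arc-stabilisers are exponentially large in the number of vertices. Their proof depends on an eigenvector with $72$ non-zero entries, found by computer. We give a short, self-contained proof in which a dimension count takes the place of this vector. The count shows that if a finite group $R$ is generated by three involutions $a,b,c$ with $(ab)^4=(bc)^4=(ca)^4=(abc)^4=1$, then the $1$-eigenspace of its Cayley graph over the field of order $2$ has dimension at least $|R|/8-2$. This also improves the constant in the exponent by a factor of $9$.
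\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and simple, and $\V(\Gamma)$ is the vertex set of a graph $\Gamma$. Suppose that $\Gamma$ is connected and that $G\le\Aut(\Gamma)$ is transitive on \emph{arcs}, that is, on ordered pairs $(u,v)$ of adjacent vertices. When $\Gamma$ is $3$-valent, a theorem of Tutte \cite{Tutte47,Tutte59} bounds the order of the arc-stabiliser $G_{uv}$ by $16$. For larger valencies, the possible size of $G_{uv}$ depends on the \emph{local action}, which is the permutation group that $G_v$ induces on the neighbours of $v$. The pair $(\Gamma,G)$ is called \emph{locally-$L$} if its local action is permutation isomorphic to $L$.

For a fixed transitive group $L$, the order of $G_{uv}$ is at most exponential in $|\V(\Gamma)|$ \cite[Theorem~5]{PSV}. One says that $L$ is of \emph{exponential type} if this growth is attained: for some $\lambda>1$, there are locally-$L$ pairs $(\Gamma,G)$ with $|\V(\Gamma)|$ arbitrarily large and $|G_{uv}|\ge\lambda^{|\V(\Gamma)|}$. Poto\v{c}nik, Spiga and Verret \cite{PSV} determined the type of growth for all transitive groups of degree at most $7$ apart from three of degree $6$. With the names given in \cite{CHM}, they are
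\begin{itemize}
\item $A_4(6)$, the action of $\Alt(4)$ with point-stabiliser $\langle(1~2)(3~4)\rangle$;
\item $S_4(6d)$, the action of $\Sym(4)$ with point-stabiliser $\langle(1~2),(3~4)\rangle$;
\item $S_4(6c)$, the action of $\Sym(4)$ with point-stabiliser $\langle(1~2~3~4)\rangle$.
\end{itemize}
Hujdurovi\'c, Poto\v{c}nik and Verret \cite[Theorem~1.1]{HPV} showed that all three are of exponential type. Our purpose is to give a simpler proof of their theorem, in the following quantitative form.

\begin{theorem}\label{thm:type}
Let $L$ be $A_4(6)$, $S_4(6d)$ or $S_4(6c)$. Then there are locally-$L$ pairs $(\Gamma,G)$ with $|\V(\Gamma)|$ arbitrarily large and
\[
|G_{uv}|\ge 2^{|\V(\Gamma)|/16-4}
\]
for every arc $(u,v)$. In particular, $L$ is of exponential type.
\end{theorem}

As far as we know, the proof in \cite{HPV} is the only earlier one. Mitrovi\'c and Verret \cite{MV} have since found a general sufficient condition for exponential type, but, as they point out, these three groups do not satisfy it.

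We follow the plan of \cite{PSV,HPV}: the graph $\Gamma$ is obtained by doubling the vertices of a $3$-valent graph, and a large eigenspace of the adjacency matrix of that graph over $\FF_2$ supplies the automorphisms. The main task is thus to prove the next result.

\begin{theorem}\label{thm:eigen}
For every $n\in\NN$, there is a connected $3$-valent $2$-arc-transitive graph $\Lambda_n$ with at least $n$ vertices whose $1$-eigenspace over $\FF_2$ has dimension at least $|\V(\Lambda_n)|/8-2$.
\end{theorem}

The corresponding bound in \cite[Theorem~1.2]{HPV} is $|\V(\Lambda_n)|/72$, which follows from ours once $n\ge18$. It is proved there by lifting automorphisms to voltage covers of the M\"obius--Kantor graph and listing an eigenvector supported on $72$ vertices. Both steps were carried out with a computer. We do not construct any eigenvector. Instead, writing $N$ for the number of vertices, we observe that the adjacency matrix plus the identity maps a space of dimension at least $3N/8-1$ into one of dimension at most $N/4+1$. We then obtain all three local actions from a single group.

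Several of the ideas have earlier sources. The count is an algebraic form of a known relation between the Laplacian modulo $2$ and the left-right walks of an embedded graph. This is due to Shank \cite{Shank} in the plane, and was extended to surfaces by Lins, Richter and Shank \cite{LRS}; see also Dasbach and Russell \cite{DR}, and Remark~\ref{rem:maps} below. Our choice of relations comes from the description of the M\"obius--Kantor graph as a Cayley graph in \cite{HPV}. The device of pulling functions back from $K_4$, used in Section~\ref{sec:type}, appears in \cite[Lemma~4.1]{HPV}. None of these results is assumed in our proofs.

The graphs $\Lambda_n$ are constructed in Section~\ref{sec:graphs}. Theorems~\ref{thm:eigen} and~\ref{thm:type} are proved in Sections~\ref{sec:eigen} and~\ref{sec:type}, respectively.

\section{Three involutions and their Cayley graphs}\label{sec:graphs}

\begin{lemma}\label{lem:groups}
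For every $n\in\NN$, there is a finite group $R$ of order at least $n$, generated by a set $S=\{a,b,c\}$ of three involutions, such that
\begin{enumerate}
\item[(i)] $(ab)^4=(bc)^4=(ca)^4=(abc)^4=1$;
\item[(ii)] every permutation of $S$ extends to an automorphism of $R$;
\item[(iii)] some homomorphism $\varphi\colon R\to\ZZ_2^2$ maps $\{1,a,b,c\}$ bijectively onto $\ZZ_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
F=\langle a,b,c\mid a^2=b^2=c^2=(ab)^4=(bc)^4=(ca)^4=(abc)^4=1\rangle .
\]
The product of the involutions $a,b,c$ in any order is conjugate to $abc$ or to its inverse, so $\Sym(3)$ acts on $F$ by permuting the generators. Sending the generators to the three non-zero elements of $\ZZ_2^2$ defines a homomorphism $\varphi\colon F\to\ZZ_2^2$.

To find a large finite quotient of $F$, let $D=\ZZ[i]/n\ZZ[i]$, where $i^2=-1$, and consider the following affine maps of $D^2$:
\[
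\alpha(x,y)=(x,1-y),\qquad \beta(x,y)=(y,x),\qquad \gamma(x,y)=(iy,-ix).
\]
Each squares to the identity, and their linear parts
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&i\\-i&0\end{pmatrix}
\]
anticommute in pairs. Hence $(\alpha\beta)^2$, $(\beta\gamma)^2$, $(\gamma\alpha)^2$ and $(\alpha\beta\gamma)^2$ all have linear part $-1$. An affine map with linear part $-1$ has the form $v\mapsto w-v$, and so squares to the identity. There is therefore a homomorphism $\rho$ from $F$ onto the finite group $\langle\alpha,\beta,\gamma\rangle$. As $\beta$ and $\gamma$ are linear, $(\beta\gamma)^2=-1$. Thus this group contains the map $(x,y)\mapsto\alpha(-x,-y)=(-x,y+1)$, which has order at least $n$.

Let $K$ be the intersection of the images of $\ker\rho\cap\ker\varphi$ under the six elements of $\Sym(3)$. It is a $\Sym(3)$-invariant normal subgroup of $F$, whose index is finite and at least $n$. The group $R=F/K$ satisfies (i)--(iii), and (iii) shows that $a,b,c$ remain distinct involutions in $R$.
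\end{proof}

With $R$ and $S$ as in the lemma, let $\Lambda_n=\Cay(R,S)$ be the graph with vertex set $R$ in which the neighbours of $v$ are $av$, $bv$ and $cv$. It is connected and $3$-valent. By (ii), we may regard $\Sym(S)$ as a subgroup of $\Aut(R)$, and the maps
\[
v\mapsto v^\pi r\qquad(\pi\in\Sym(S),\ r\in R)
\]
form a vertex-transitive group $B\cong R\rtimes\Sym(S)$ of automorphisms of $\Lambda_n$. The stabiliser in $B$ of the vertex $1$ is $\Sym(S)$, which is $2$-transitive on the neighbourhood $S$ of $1$. Hence $\Lambda_n$ is $2$-arc-transitive.

\section{Proof of Theorem~\ref{thm:eigen}}\label{sec:eigen}

Put $N=|R|$. We identify a function $x\colon R\to\FF_2$ with the element $\sum_v x(v)v$ of the group algebra $\FF_2R$. The adjacency matrix of $\Lambda_n$ then acts as left multiplication by $a+b+c$, so its $1$-eigenspace $E$ is the kernel of left multiplication by
\[
\Delta=1+a+b+c.
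\]

For $g_1,\dots,g_k\in R$, let $\Fix(g_1,\dots,g_k)$ be the space of all $x\in\FF_2R$ with $g_1x=\dots=g_kx=x$. It consists of the functions that are constant on each right coset of $\langle g_1,\dots,g_k\rangle$, so its dimension is the index of this subgroup. By Lemma~\ref{lem:groups}(i), for distinct $s,t\in S$ we have
\begin{equation}\label{eq:fix}
\dim\Fix(s)=N/2,\qquad \dim\Fix(s,t)\ge N/8,\qquad \dim\Fix(abc)\ge N/4.
\end{equation}
Note also that multiplication by $1+s$ has kernel $\Fix(s)$ and takes its values in $\Fix(s)$. Define
\[
X=\Fix(a,c)+\Fix(abc),\qquad Y_a=(1+b)\Fix(a),\qquad Y_c=(1+b)\Fix(c).
\]

We claim that $\Delta X\subseteq Y_a\cap Y_c$. If $x\in\Fix(a,c)$, then $\Delta x=(1+b)x$, which lies in both $Y_a$ and $Y_c$. If $x\in\Fix(abc)$, then $cx=bax$ and $ax=bcx$, whence
\[
\Delta x=(1+b)(1+a)x=(1+b)(1+c)x\in Y_a\cap Y_c .
\]
This proves the claim.

It remains to compare dimensions. Since $a$, $c$ and $abc$ generate $R$, the two summands of $X$ meet in the constant functions. So \eqref{eq:fix} gives
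\[
\dim X\ge N/8+N/4-1=3N/8-1 .
\]
For $s\in\{a,c\}$, it also gives
\[
\dim Y_s=\dim\Fix(s)-\dim\Fix(s,b)\le 3N/8 .
\]
The space $Z=\Fix(a)+\Fix(b)+\Fix(c)$ contains $u+v$ for every edge $\{u,v\}$ of the connected graph $\Lambda_n$, so $\dim Z\ge N-1$. As $Y_a+Y_c=(1+b)Z$ and the kernel of $1+b$ has dimension $N/2$, we get $\dim(Y_a+Y_c)\ge N/2-1$. Therefore
\[
\dim(Y_a\cap Y_c)\le 3N/8+3N/8-(N/2-1)=N/4+1 .
\]
By the claim,
\[
\dim E\ge\dim X-\dim(Y_a\cap Y_c)\ge N/8-2,
\]
and Theorem~\ref{thm:eigen} follows.\qed

\begin{remark}\label{rem:maps}
We explain where the count comes from; this is not needed later. For $n\ge3$, the three matrices in Section~\ref{sec:graphs} generate the group of order $16$ that defines the M\"obius--Kantor graph in \cite{HPV}, so $\Lambda_n$ covers that graph. Attaching a disc to each $8$-cycle of $\Lambda_n$ that uses only two of the generators gives an orientable surface, whose genus $g$ satisfies $2-2g=-N/8$. The left-right walks, or Petrie polygons, of this embedding are the $p=N/4$ closed walks labelled $(abc)^4$. It follows from the results in \cite[Sections~3 and~5]{DR}, which build on \cite{Shank,LRS}, that the kernel of the Laplacian modulo $2$ has dimension at least $p-2g$. Here that Laplacian is $\Delta$, and $p-2g=N/8-2$.
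\end{remark}

\section{Proof of Theorem~\ref{thm:type}}\label{sec:type}

Let $\Gamma$ have vertex set $R\times\FF_2$, two vertices being adjacent when their first coordinates are adjacent in $\Lambda_n$. This graph is connected and $6$-valent, and has $2N$ vertices. Each pair $(x,g)$ with $x\in\FF_2R$ and $g\in B$ defines an automorphism
\[
(v,t)\mapsto(v^g,\,t+x(v))
\]
of $\Gamma$, and distinct pairs define distinct automorphisms. They multiply by the rule $(x,g)(y,h)=(x+y\circ g,\,gh)$, where $(y\circ g)(v)=y(v^g)$.

Let $H$ be the set of pairs $(x,g)$ for which $\Delta x$ is a constant function. For such a pair, let $\delta(x,g)\in\FF_2$ be the value of $\Delta x$, and let $\varepsilon(x,g)\in\FF_2$ be the parity of the image of $g$ in $\Sym(S)$. Since $g\in\Aut(\Lambda_n)$, we have $\Delta(y\circ g)=(\Delta y)\circ g$ for all $y$. It follows that $H$ is a group and that $\delta,\varepsilon\colon H\to\FF_2$ are homomorphisms. Set
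\[
G_1=\ker\delta\cap\ker\varepsilon,\qquad G_2=\ker\delta,\qquad G_3=\ker(\delta+\varepsilon).
\]

Each $G_j$ contains $(0,g)$ for every right translation $g$ of $R$, and $(x,1)$ for every $x\in E$. As $E$ contains the all-ones function, $G_j$ is vertex-transitive. If $x\in E$ and $x(1)=x(a)=0$, then the automorphism $(x,1)$ fixes the adjacent vertices $(1,0)$ and $(a,0)$. By Section~\ref{sec:eigen}, the stabiliser of this arc in $G_j$ has order at least
\begin{equation}\label{eq:stab}
2^{\dim E-2}\ge 2^{N/8-4}=2^{|\V(\Gamma)|/16-4}.
\end{equation}

We now find the local actions at the vertex $\omega=(1,0)$. The stabiliser $H_\omega$ consists of the pairs $(x,\pi)\in H$ with $x(1)=0$ and $\pi\in\Sym(S)$. Label the neighbour $(s,t)$ of $\omega$ by $(-1)^te_s$, where $e_a,e_b,e_c$ is the standard basis of $\mathbb{R}^3$. Then $(x,\pi)$ acts on the six neighbours as the signed permutation matrix
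\[
e_s\mapsto(-1)^{x(s)}e_{s^\pi}.
\]
Both homomorphisms can be read from this matrix: $\varepsilon(x,\pi)$ is the parity of the underlying permutation, and $\delta(x,\pi)=(\Delta x)(1)=x(a)+x(b)+x(c)$ is the parity of the number of minus signs.

All $48$ signed permutation matrices arise in this way. Indeed, take $\varphi$ from Lemma~\ref{lem:groups}(iii) and let $x=f\circ\varphi$, where $f\colon\ZZ_2^2\to\FF_2$ is any function. At every vertex, $\Delta x$ equals the sum of the four values of $f$, so $(x,\pi)\in H$ for all $\pi\in\Sym(S)$. By the choice of $f$, we can make $x(1)=0$ and prescribe $x(a)$, $x(b)$ and $x(c)$ freely.

The local action of $G_j$ therefore consists of all the signed permutation matrices that satisfy the parity conditions defining $G_j$, acting on the six points $\pm e_s$.
\begin{itemize}
\item For $G_2$, these are the $24$ matrices with an even number of minus signs. They form the symmetry group $\Sym(4)$ of the regular tetrahedron whose vertices are the points $(\pm1,\pm1,\pm1)$ with product of coordinates $1$. The points $\pm e_s$ are the midpoints of its edges, and the edge $\{1,2\}$ has stabiliser $\langle(1~2),(3~4)\rangle$. This is $S_4(6d)$.
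\item For $G_1$, we get a subgroup of index $2$ in the previous group, that is, $\Alt(4)$ acting on the six edges. This is $A_4(6)$.
\item For $G_3$, we get the matrices of determinant $1$. They form the rotation group of the cube $[-1,1]^3$, which is isomorphic to $\Sym(4)$. It is transitive on the face centres $\pm e_s$, with cyclic stabilisers of order $4$. This is $S_4(6c)$.
\end{itemize}
These local actions are transitive, so each $G_j$ is arc-transitive and the bound \eqref{eq:stab} holds for every arc. Since $|\V(\Gamma)|\ge2n$ and $n$ was arbitrary, Theorem~\ref{thm:type} is proved.\qed

\end{document}
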